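\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[all]{xy}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\len}{length}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\A}{\mathbf{A}}
\newcommand{\E}{\mathscr{E}}
\renewcommand{\O}{\mathscr{O}}
\renewcommand{\L}{\mathscr{L}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Dual}[1]{\widehat{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
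\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Canonical extensions and regular connections]{Canonical extensions of N\'eron models and regular connections on arbitrary normal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a proper flat normal model of a smooth curve over a discrete valuation ring. For models with geometrically reduced closed fiber, Cais compared line bundles with regular connection on $X$ with the identity component of the Mazur--Messing canonical extension of the N\'eron model of the Jacobian. We prove a comparison that requires no hypothesis on the closed fiber, the singularities or the residue field, and that includes all components: the functor of line bundles of degree zero with regular connection is a pushout of a pullback of the canonical extension. We deduce a necessary and sufficient condition for Cais's isomorphism, which answers his question about non-reduced fibers. On smooth test schemes the comparison holds in every dimension. As an application, we determine the relative position of two natural lattices in the de~Rham cohomology of a curve.
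\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $R$ be a discrete valuation ring with fraction field $K$ and residue field $k$, and put $S=\Spec R$. Let $A_K$ be an abelian variety over $K$ with dual $\Dual{A}_K$, and write $A$ and $\Dual{A}$ for their N\'eron models. Mazur and Messing \cite[I, \S5]{MM} prolonged the universal vector extension $E(\Dual{A}_K)$ to an exact sequence of smooth separated $S$-groups
\begin{equation}\label{canseq}
0\longrightarrow \omega_A\longrightarrow \E(\Dual{A})\longrightarrow \Dual{A}\longrightarrow 0,
\end{equation}
the \emph{canonical extension} of $\Dual{A}$.

Suppose that $A_K=J_K$ is the Jacobian of a smooth, proper and geometrically connected curve $X_K$. Then $E(\Dual{J}_K)$ classifies line bundles of degree zero with connection on $X_K$; we call this the \emph{generic identification}. Raynaud \cite{Ray}, \cite[\S9.5, \S9.7]{BLR} described the N\'eron model by means of line bundles on a proper flat normal model $f:X\to S$, and one would like a description of the same kind for $\E(\Dual{J})$. To this end Cais \cite{Cais} introduced \emph{regular connections}, which take their values in the relative dualizing sheaf $\omega_{X/S}$. Let $\Pic^{\natural}_{X/S}$ be the fppf sheaf of line bundles with regular connection, and let $\Pic^{\natural,0}_{X/S}$ be the preimage of $\Pic^0_{X/S}$ in it.

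\begin{theorem}[Cais {\cite[Theorem 1.2]{Cais}}]\label{caisthm}
Assume that $X_k$ is geometrically reduced, and that $X$ is regular or $k$ is perfect. The generic identification extends to an isomorphism of exact sequences
\begin{equation}\label{caisdiag}
\vcenter{\xymatrix{
0\ar[r] & \omega_J\ar[r]\ar[d]^-{\simeq} & \E(\Dual{J})^0\ar[r]\ar[d]^-{\simeq} & \Dual{J}^0\ar[r]\ar[d]^-{\simeq} & 0\\
0\ar[r] & f_*\omega_{X/S}\ar[r] & \Pic^{\natural,0}_{X/S}\ar[r] & \Pic^0_{X/S}\ar[r] & 0
}}
\end{equation}
precisely when $X$ has rational singularities.
\end{theorem}

The proof extends an Albanese map to the smooth locus of $X$, so it gives no information along a multiple component of $X_k$. Cais asks in \cite[\S1]{Cais} whether, for perfect $k$, it is enough to assume that the geometric multiplicities of the components have greatest common divisor $1$, as it is in Raynaud's theorem. We know of no later work on this question.

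Our main result holds for every normal model. Let $P\subseteq\Pic_{X/S}$ be the subsheaf defined by the vanishing of the \emph{total} degree, and let $P^{\natural}\subseteq \Pic^{\natural}_{X/S}$ be its preimage. The N\'eron mapping property provides a homomorphism $u:P\to\Dual{J}$. We do not assume that $f$ is cohomologically flat, so these sheaves need not be representable, and $f_*\omega_{X/S}$ stands for the sheaf $T\mapsto H^0(X_T,\omega_{X_T/T})$.

\begin{theorem}\label{main}
Let $R$ be any discrete valuation ring and $X$ any proper flat normal model of $X_K$. There is a canonical commutative diagram of fppf abelian sheaves on the category of all $S$-schemes
\begin{equation}\label{maindiag}
\vcenter{\xymatrix{
0\ar[r] & \omega_J\ar[r] & \E(\Dual{J})\ar[r] & \Dual{J}\ar[r] & 0\\
0\ar[r] & \omega_J\ar[r]\ar@{=}[u]\ar[d] & \E(\Dual{J})\times_{\Dual{J}}P\ar[r]\ar[u]\ar[d]^-{\Psi} & P\ar[r]\ar[u]_-{u}\ar@{=}[d] & 0\\
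0\ar[r] & f_*\omega_{X/S}\ar[r] & P^{\natural}\ar[r] & P\ar[r] & 0
}}
\end{equation}
whose rows are exact and in which $\Psi$ extends the generic identification. Thus $P^{\natural}$ is obtained from the canonical extension by pullback along $u$ and pushout along $\omega_J\to f_*\omega_{X/S}$.
\end{theorem}

From this we can say exactly when the two extensions agree. Call $X_K$ \emph{unobstructed} if there is an \'etale morphism $Y\to\Dual{J}$, with $Y_k\neq\emptyset$, such that $Y_K\to\Dual{J}_K=\Pic^0_{X_K/K}$ is the class of a line bundle on $X_K\times_K Y_K$. In other words, the Brauer class obstructing a Poincar\'e bundle is to be split by an extension unramified at a generic point of $\Dual{J}_k$. Let $m$ be the greatest common divisor of the multiplicities in the closed fiber of a resolution of singularities of $X$. Let $\delta$ be the index of $X_K$ over the fraction field $K^{\sh}$ of a strict henselization $R^{\sh}$, that is, the least positive degree of a divisor over $K^{\sh}$.

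\begin{theorem}\label{criterion}
In the situation of Theorem $\ref{main}$, the following are equivalent:
\begin{enumerate}
\item[(a)] The generic identification extends to a homomorphism $P^{\natural}\to\E(\Dual{J})$.
\item[(b)] $\omega_J=H^0(X,\omega_{X/S})$.
\item[(c)] $X$ has rational singularities and $X_K$ is unobstructed.
\end{enumerate}
When they hold, $P^{\natural}$ is a smooth algebraic space, $\Psi$ is an isomorphism, and $P^{\natural}\to\E(\Dual{J})$ is \'etale, with kernel the schematic closure $\overline{0}$ of the origin of $P^{\natural}_K$. The isomorphism \eqref{caisdiag} exists if and only if these conditions hold and $m=1$.
\end{theorem}

\begin{corollary}\label{numerical}
Suppose that $k$ is perfect or that $\delta$ is invertible in $R$.
\begin{enumerate}
\item Conditions {\rm(a)--(c)} hold if and only if $X$ has rational singularities and $f$ is cohomologically flat in dimension $0$.
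\item If $X$ is regular and $f$ is cohomologically flat in dimension $0$, then $P^{\natural}/\overline{0}\simeq\E(\Dual{J})$.
\item The isomorphism \eqref{caisdiag} exists if and only if $X$ has rational singularities and $\delta=1$.
\end{enumerate}
For arbitrary $k$, the conclusion of Theorem $\ref{caisthm}$ holds as soon as the geometric multiplicities of the components of $X_k$ have greatest common divisor $1$.
\end{corollary}

The last assertion answers Cais's question, and (2) describes the whole canonical extension rather than its identity component. For perfect $k$ and regular $X$, Raynaud showed that $\Dual{J}$ is always the largest separated quotient of $P$ \cite[\S9.5, Theorem 4]{BLR}. By (1), the analogous statement for $\E(\Dual{J})$ and $P^{\natural}$ is false for every regular model that is not cohomologically flat. Such models exist \cite[9.4.3]{Ray}; see \cite{GL} for criteria that exclude them. Proposition \ref{wild} gives the further condition that a regular connection must then satisfy in order to define a point of $\E(\Dual{J})$. Example \ref{cubic} shows that (1) can fail when $k$ is imperfect and $\delta$ is not invertible.

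Our method is not confined to curves. Let $X_K$ be a smooth, proper and geometrically connected variety of dimension $d\geq 1$ with Albanese variety $A_K$. On a flat normal model $X$ we let regular connections take values in the sheaf $\omega^1_{X/S}=\mathscr{H}\!om(\Omega^{d-1}_{X/S},\omega_{X/S})$. We define $P$ and $P^{\natural}$ by means of line bundles that are algebraically trivial on the generic fiber, now as \'etale sheaves on the category of smooth $S$-schemes.

\begin{theorem}\label{higher}
For every flat normal model $X$ of $X_K$, proper or not, there is a canonical diagram \eqref{maindiag} with exact rows on the category of smooth $S$-schemes, with $A$ in place of $J$ and $\omega^1_{X/S}$ in place of $\omega_{X/S}$. If $X$ is proper and regular and $k$ has characteristic zero, then $\E(\Dual{A})$ is the quotient of $P^{\natural}$ by the subsheaf of pairs $(\O(D),d)$ with $D$ a divisor supported in the closed fiber.
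\end{theorem}

Theorem \ref{tame} extends the second assertion to positive residue characteristic under a tameness hypothesis. Finally, for a curve, both $\Lie\E(\Dual{J})$ and the hypercohomology of $\O_X\to\omega_{X/S}$ define lattices in $H^1_{\mathrm{dR}}(X_K/K)$. Cais \cite[\S5]{Cais} proved that they agree for models with rational singularities as in Theorem \ref{caisthm}. In Corollary \ref{lattices} we compute their relative position for every proper normal model. For perfect $k$ they agree exactly for the admissible models of \cite{CaisInt}.

Here is the idea of the proof. A point of $\E(\Dual{A})(R)$ defines a connection on $X_K$, and we must bound the poles of its connection form $\eta$ along components of $X_k$ to which the Albanese map may not extend. Although we cannot map $X$ to $A$, a family of zero-cycles of degree zero on $X_K$, parametrized by the generic fiber of a \emph{smooth} $S$-scheme, does define a map from that scheme to $A$. We show in \S\ref{canext} that, as a consequence, the trace of $\eta$ along every family of zero-cycles is integral. In \S\ref{regular} we prove that a form with integral traces is a section of $\omega^1_{X/S}$, by deforming a projection of $X$ to affine space. The description of dualizing sheaves by traces goes back to Kunz (see \cite{KW}) and Barlet \cite{Barlet}, and recovering a form from its traces along a moving family is familiar from the complex analytic Abel transform \cite{HP}. Our criterion is an integral version of these ideas. In \S\ref{mainpf} we pass from smooth to arbitrary test schemes, using the smoothness of the Picard stack of a curve. Grothendieck's pairing on component groups, whose perfectness is needed in \cite{Cais}, plays no role. The criteria of \S\ref{criteria} then come down to properties of $u$. There we follow Raynaud \cite{Ray} and use a theorem of Liu, Lorenzini and Raynaud \cite{LLR}.

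\bigskip
\noindent{\bf Conventions and Notation:}

We fix a uniformizer $\pi$ of $R$. A \emph{model} is a normal, flat and separated $S$-scheme of finite type with the given generic fiber and nonempty closed fiber. A divisor is \emph{vertical} if it is supported in the closed fiber. Group schemes are commutative. For a smooth $S$-group $G$, the symbol $\omega_G$ denotes both the module of invariant differentials and the associated vector group. A proper model of a curve is cohomologically flat (always in dimension $0$) if and only if $H^1(X,\O_X)$ is torsion-free. It has a resolution of singularities $\rho:X'\to X$ \cite[Theorem 2.2.2]{CES}, and it has rational singularities if $R^1\rho_*\O_{X'}=0$. We freely use that N\'eron models commute with extensions of discrete valuation rings that preserve the uniformizer and have separable residue extension \cite[\S7.2, Corollary 2]{BLR}.

\tableofcontents

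\section{Canonical extensions and traces of differentials}\label{canext}

In this section we attach a connection to a point of the canonical extension, and we establish the integrality property of this connection on which everything else rests.

A \emph{rigidified extension} of a smooth group scheme $H$ over a scheme $T$ is a pair $(G,\vartheta)$, where $G$ is an extension of $H$ by $\Gm$ and $\vartheta$ is an invariant differential on $G$ restricting to $dz/z$ on $\Gm$. By \cite[Lemma 2.1]{Cais} this agrees with the definition in \cite{MM}. We write $G$ additively. For $T$-morphisms $g,g':Y\to G$ one has
\begin{equation}\label{additive}
(g+g')^*\vartheta=g^*\vartheta+g'^*\vartheta\quad\text{in }\Omega^1_{Y/T}.
\end{equation}
Moreover $g^*\vartheta=0$ if $g$ comes from $G(T)$, and $g^*\vartheta=d\log g$ if $g$ takes values in $\Gm$.

\begin{proposition}[Mazur--Messing]\label{MMprop}
For a smooth $S$-scheme $T$, the group $\Dual{A}(T)$ classifies extensions of $A^0_T$ by $\Gm$, and $\E(\Dual{A})(T)$ classifies rigidified extensions of $A^0_T$. In \eqref{canseq}, the projection forgets $\vartheta$, and $\omega_A$ acts by addition to $\vartheta$. The generic fiber $E(\Dual{A}_K)$ classifies rigidified extensions of $A_K$ over arbitrary $K$-schemes.
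\end{proposition}

\begin{proof}
See \cite[I, 2.6.7 and \S5]{MM}. No sheafification is needed, because $\Hom(A^0_T,\Gm)=0$ for these $T$, so that extensions have no automorphisms.
\end{proof}

Let $X_K$ be smooth, proper and geometrically connected of dimension $d\geq1$, with Albanese variety $A_K$. A point $x\in X_K(T)$ defines an Albanese map $j_x:X_T\to A_T$, and any two such maps differ by a translation. Pullback along them identifies $\Dual{A}_K$ with $(\Pic^0_{X_K/K})_{\mathrm{red}}$ and gives a map
\[
j^*:\omega_{A_K}\longrightarrow H^0(X_K,\Omega^1_{X_K/K}).
\]
For a curve we take $A_K=J_K=\Pic^0_{X_K/K}$ and $j_x(y)=\O(y-x)$. We then identify $\Dual{J}$ with $J$ by pullback along $j_x$, and $\omega_{J_K}$ with $H^0(X_K,\Omega^1_{X_K/K})$ by the isomorphism $j^*$.

Let $T$ be a $K$-scheme and $\L$ a line bundle on $X_T$. We say that $e=(G,\vartheta)\in E(\Dual{A}_K)(T)$ \emph{lies over} $\L$ if its image in $\Pic_{X_K/K}(T)$ is the class of $\L$. In that case, \'etale locally on $T$, we may choose a point $x$ and a $\Gm$-equivariant map
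\[
\phi:\L^{\times}\longrightarrow G
\]
covering $j_x$, where $\L^{\times}$ is the torsor of generators of $\L$. Any two choices of $\phi$ differ by translation by an element of $G(T)$. Indeed, locally on $T$ a translation makes them cover the same map to $A_T$, and they then differ by a unit on $X_T$, which comes from $T$. By \eqref{additive}, the rule
\begin{equation}\label{nabla}
\nabla_e(s)=s\otimes(\phi\circ s)^*\vartheta\qquad\text{for local generators $s$ of $\L$}
\end{equation}
defines a connection on $\L$ over $T$ that is independent of all choices. It is compatible with base change, isomorphisms and tensor products, and
\begin{equation}\label{shift}
\nabla_{e+\theta}=\nabla_e+j^*\theta\qquad\text{for }\theta\in\omega_{A_K}(T).
\end{equation}
For a curve, $e\mapsto(\L,\nabla_e)$ is the generic identification.

\begin{definition}\label{inttr}
Let $U\subseteq X_K$ be a nonempty open set. A form $\eta\in\Gamma(U,\Omega^1_{X_K/K})$ \emph{has integral traces} if, for every smooth $S$-scheme $Y$, every finite \'etale morphism $q:Z\to Y_K$ and every $K$-morphism $z:Z\to U$, the form $\Tr_q(z^*\eta)$ on $Y_K$ extends to a section of $\Omega^1_{Y/S}$.
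\end{definition}

\begin{proposition}\label{traces}
Suppose that $R$ is strictly henselian. Let $\L$ be a line bundle on $X_K$, and let $e\in\E(\Dual{A})(R)$ lie over $\L$. If $s$ generates $\L$ over $U$ and $\nabla_e(s)=s\otimes\eta$, then $\eta$ has integral traces.
\end{proposition}

\begin{proof}
Write $e=(G,\vartheta)$, with $G$ an extension of $A^0$ over $S$, and let $Y,q,z$ be as in Definition \ref{inttr}. The question is local near $Y_k$, so we may assume that $Y$ is connected and that $Y_k$ is nonempty and irreducible. Then $q$ has constant degree, and there is a section $y\in Y(R)$.

Choose $\phi$ over a finite Galois extension $K_1$ of $K$. Summing $\phi\circ s\circ z$ over the fibers of $q$ gives a morphism $g_1:Y_{K_1}\to G_{K_1}$. Put $g=g_1-g_1(y)$. Another choice of $\phi$ changes $g_1$ by a constant and so does not change $g$. This applies in particular to the Galois conjugates of $\phi$. Hence $g$ descends to a morphism $g:Y_K\to G_K$, and \eqref{additive} gives
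\[
g^*\vartheta=\Tr_q(z^*\eta).
\]

The composite $Y_K\to G_K\to A_K$ extends to $a:Y\to A$ by the N\'eron mapping property. Since $a(y)=0$ and $Y_k$ is connected, $a$ factors through $A^0$. Now $g$ is a trivialization over $Y_K$ of the $\Gm$-torsor $a^*G$, and its divisor on $Y$ is a multiple of $Y_k=\operatorname{div}(\pi)$. After translation by a power of $\pi\in\Gm(K)$, the map $g$ therefore extends to a morphism $Y\to G$. This translation does not change $g^*\vartheta$, which is thus a section of $\Omega^1_{Y/S}$.
\end{proof}

\section{Regular differentials and regular connections}\label{regular}

Let $f:X\to S$ be a model of $X_K$, not necessarily proper, with function field $F$. In this section we relate Definition \ref{inttr} to the dualizing sheaf $\omega_{X/S}=H^{-d}(f^!\O_S)$.

We use the following standard facts from duality theory \cite{Conrad}, \cite{KW}, \cite{HS}. They hold for any normal flat $S$-scheme of finite type whose generic fiber is smooth of pure dimension.
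\begin{enumerate}
\item[(D1)] The sheaf $\omega_{X/S}$ is reflexive of rank one and agrees with $\Omega^d_{X/S}$ on the smooth locus, so it is a sheaf of rational $d$-forms. It commutes with \'etale localization and flat base change. If $d=1$, then $f$ is Cohen--Macaulay and $\omega_{X/S}$ commutes with every base change.
\item[(D2)] Let $q:W\to Y$ be finite, flat and generically \'etale, with $Y$ smooth of relative dimension $n$ over $S$ or over $K$. The direct image of the dualizing sheaf of $W$ consists of the rational $n$-forms $\alpha$ with $\Tr_q(\O_W\alpha)\subseteq\Omega^n_Y$.
\item[(D3)] The dualizing sheaf of $X\times\A^r$ is $\omega_{X/S}\boxtimes\Omega^r_{\A^r}$. If $X$ is regular and $W\subseteq X$ is cut out by a regular sequence $g_1,\dots,g_c$, then exterior product with $dg_1\wedge\dots\wedge dg_c$ identifies $\omega_{W/S}$ with $\omega_{X/S}|_W$.
\end{enumerate}

Following \cite{KW}, we define the sheaf of \emph{regular $1$-forms} by
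\[
\omega^1_{X/S}=\mathscr{H}\!om(\Omega^{d-1}_{X/S},\omega_{X/S})
=\{\eta\in\Omega^1_{F/K}\ :\ \eta\wedge\Omega^{d-1}_{X/S}\subseteq\omega_{X/S}\}.
\]
It is reflexive, it agrees with $\Omega^1_{X/S}$ on the smooth locus, and it equals $\omega_{X/S}$ when $d=1$.

\begin{theorem}\label{tracecrit}
Suppose that $R$ is strictly henselian. If $\eta\in\Gamma(U,\Omega^1_{X_K/K})$ has integral traces, then $\eta\in\omega^1_{X/S,\xi}$ for every generic point $\xi$ of $X_k$.
\end{theorem}

\begin{proof}
The ring $\O=\O_{X,\xi}$ is a discrete valuation ring whose residue field has transcendence degree $d$ over $k$. Call $t=(t_1,\dots,t_d)\in\O^d$ a \emph{coordinate system} if the residues of the $t_i$ are algebraically independent over $k$ and the $dt_i$ form a basis of $\Omega^1_{F/K}$. No separability is required of the residue field. Coordinate systems exist. To see this, choose $t_i\in\O$ with independent residues and $a_i\in\O$ with independent differentials. Then $\bigwedge_i d(t_i+ca_i)$ is a polynomial in $c$ with nonzero leading coefficient, so it is nonzero for some $c\in\pi R$.

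\medskip\noindent
{\bf Step 1:} \emph{For every coordinate system, $\eta\wedge dt_2\wedge\dots\wedge dt_d\in\omega_{X/S,\xi}$.}

Write $\eta=\sum h_i\,dt_i$. The rational map $t$ from $X$ to $\A^d_S$ is quasi-finite at $\xi$, and it sends $\xi$ to the generic point $\zeta$ of $\A^d_k$. Let $B$ and $C$ be the henselizations of the local rings at $\zeta$ and $\xi$. Then $C$ is finite and free over $B$, and it is generated as a $B$-module by $\O$, because $C/\pi C=\O/\pi\O$. By (D1) and (D2), we must prove that
\begin{equation}\label{different}
\Tr_{C/B}(ah_1)\in B\qquad\text{for all }a\in\O.
\end{equation}

Fix $a$. Choose an affine neighborhood $V$ of $\xi$ on which $a$ and the $t_i$ are regular, such that $V_K\subseteq U$ and $t$ is \'etale on $V_K$. This is possible because the closure of a proper closed subset of $X_K$ cannot contain $\xi$. With $\sigma$ the coordinate on $\A^1$, consider
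\[
(t_1',t_2,\dots,t_d,\sigma):V\times\A^1\longrightarrow\A^{d+1}_S,\qquad t_1'=t_1+\sigma a.
\]
This morphism is quasi-finite at $(\xi,0)$. By \cite[18.12.1]{EGA} there are a connected \'etale neighborhood $(Y,y)$ of $(\zeta,0)$ with trivial residue extension, and an open subscheme $W$ of $(V\times\A^1)\times_{\A^{d+1}}Y$, such that $q:W\to Y$ is finite and $q^{-1}(y)$ is a single point, lying over $(\xi,0)$. As $W$ is normal, we may assume that it is integral. Let $W_0$ and $Y_0$ be the loci $\sigma=0$. The map $q$ is \'etale along $W_{0,K}$, so it is generically \'etale. The map $q_K$ is flat, being a finite morphism between smooth varieties of the same dimension.

Pull $\eta$ back to $W_K$ and put $\tau=\Tr_q(\eta)$. For a local section $\beta$ of $\Omega^d_{Y_K/K}$, the form $\tau\wedge\beta=\Tr_q(\eta\wedge q^*\beta)$ has no poles, by (D2). Hence $\tau$ has no poles on $Y_K$. It has none at the generic points of $Y_k$ either, as we see by applying the hypothesis to the complement in $Y$ of the closure of the branch locus of $q_K$. Since $Y$ is normal and $\Omega^1_{Y/S}$ is free, we conclude that $\tau\in\Gamma(Y,\Omega^1_{Y/S})$. In particular, the coefficient $b$ of $d\sigma$ in $\tau$, with respect to the basis $dt_1',dt_2,\dots,dt_d,d\sigma$, is a regular function on $Y$.

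Since $dt_1=dt_1'-a\,d\sigma-\sigma\,da$, the coefficient of $d\sigma$ in $\eta$, with respect to the same basis, restricts to $-ah_1$ on $W_{0,K}$. As $q$ is finite \'etale over a neighborhood of $Y_{0,K}$, we obtain
\[
b|_{Y_{0,K}}=-\Tr_{W_0/Y_0}(ah_1).
\]
The henselization of $Y_0$ at $y$ is $\Spec B$, and its preimage in $W_0$ is $\Spec C$. This proves \eqref{different}.

\medskip\noindent
{\bf Step 2:} We show by induction on $r$, for $1\leq r\leq d$, that
\begin{equation}\label{induct}
\eta\wedge da_2\wedge\dots\wedge da_r\wedge dt_{r+1}\wedge\dots\wedge dt_d\in\omega_{X/S,\xi}
\end{equation}
for all $a_i\in\O$ and all coordinate systems $t$. The case $r=1$ is Step 1, and the case $r=d$ is the theorem.

Assume \eqref{induct} for some $r<d$, and let $a_{r+1}\in\O$. Replace $t_{r+1}$ by $t_{r+1}+ca_{r+1}$, with $c\in R$. The residues become algebraically dependent for at most one residue class of $c$, since two such classes would make the residue of $t_{r+1}$ algebraic over the field generated by the other residues. Likewise the differentials become dependent for at most one $c$. As $k$ is infinite, some unit $c$ gives a new coordinate system. Subtracting the two instances of \eqref{induct} and dividing by $c$ gives \eqref{induct} for $r+1$.
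\end{proof}

\begin{corollary}\label{dlog}
For any $R$, any $g\in F^{\times}$ and any generic point $\xi$ of $X_k$, we have $d\log g\in\omega^1_{X/S,\xi}$. In particular $d\O_X\subseteq\omega^1_{X/S}$.
\end{corollary}

\begin{proof}
We may assume that $R$ is strictly henselian. Apply Proposition \ref{traces} with $\L=\O_{X_K}$, $e=0$ and $s=g$, and then Theorem \ref{tracecrit}. The last assertion follows from $dg=g\,d\log g$ and reflexivity.
\end{proof}

For an $S$-scheme $T$, let $\omega^1_{X_T/T}$ be the pullback of $\omega^1_{X/S}$ to $X_T$. By base change we obtain an $\O_T$-linear derivation $d:\O_{X_T}\to\omega^1_{X_T/T}$.

\begin{definition}\label{regconn}
A \emph{regular connection} on a line bundle $\L$ on $X_T$ is an additive map $\nabla:\L\to\L\otimes\omega^1_{X_T/T}$ such that $\nabla(hs)=s\otimes dh+h\nabla(s)$ for local sections $h$ of $\O_{X_T}$ and $s$ of $\L$.
\end{definition}

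For curves this is \cite[Definition 3.5]{Cais}. In terms of a local generator of $\L$, a regular connection is just a section of $\omega^1_{X_T/T}$. Hence regular connections satisfy fppf descent on $T$, and for $T$ flat over $S$ they are determined by their restriction to $T_K$.

We end the section with a converse to Theorem \ref{tracecrit}, which will be used only for Theorem \ref{tame}.

\begin{proposition}\label{converse}
If $X$ is proper and regular, then every $\eta\in H^0(X,\omega^1_{X/S})$ has integral traces.
\end{proposition}

\begin{proof}
Let $Y,q,z$ be as in Definition \ref{inttr}, with $Y$ of relative dimension $n\geq1$. It suffices to work near a generic point of $Y_k$. The normalization $W$ of $Y$ in $Z$ is finite over $Y$, and its local rings over that point are discrete valuation rings. After shrinking $Y$ we may therefore assume that $W$ is regular and flat over $Y$ and, since $X$ is proper, that $z$ extends to $W\to X$.

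Locally on $W$, this map factors through a closed immersion into $X''=X\times\A^r$. As $W$ and $X''$ are regular, the immersion is locally defined by a regular sequence $g_1,\dots,g_c$. By (D3), $\eta$ pulls back to a section of $\omega^1_{X''/S}$. So for $\beta\in\Omega^{n-1}_{X''/S}$ we have
\[
\eta\wedge\beta\wedge dg_1\wedge\dots\wedge dg_c\in\omega_{X''/S},
\]
and (D3) shows that $(\eta\wedge\beta)|_W\in\omega_{W/S}$. Thus $z^*\eta\in\omega^1_{W/S}$. For $\gamma\in\Omega^{n-1}_{Y/S}$, (D2) now gives $\Tr_q(z^*\eta)\wedge\gamma=\Tr_q(z^*\eta\wedge q^*\gamma)\in\Omega^n_{Y/S}$. Hence $\Tr_q(z^*\eta)\in\Omega^1_{Y/S}$.
\end{proof}

\section{Proof of the main theorem}\label{mainpf}

We first treat smooth test schemes, for which neither the dimension nor the properness of $X$ matters.

\begin{proposition}\label{smoothcase}
Let $X$ be a model of $X_K$, let $T$ be a smooth $S$-scheme, and let $\L$ be a line bundle on $X_T$. If the generic fiber of $e\in\E(\Dual{A})(T)$ lies over $\L_K$, then $\nabla_e$ extends uniquely to a regular connection on $\L$. In particular, $j^*\omega_A\subseteq H^0(X,\omega^1_{X/S})$.
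\end{proposition}

\begin{proof}
Let $s$ be a local generator of $\L$, and write $\nabla_e(s)=s\otimes\eta$. The scheme $X_T$ is normal and $\omega^1_{X_T/T}$ is reflexive. It is therefore enough to show that $\eta$ lies in this sheaf at each generic point of the closed fiber of $X_T$. Such a point lies over a generic point $t$ of $T_k$. The ring $R'=\O_{T,t}^{\sh}$ is a discrete valuation ring with uniformizer $\pi$ and with residue field separable over $k$. Hence $A_{R'}$ is a N\'eron model, and $e$ gives a rigidified extension of its identity component. Also $X_{R'}$ is normal, since $R'$ is a filtered limit of smooth $R$-algebras. Proposition \ref{traces} and Theorem \ref{tracecrit}, applied over $R'$, show that $\eta$ is regular at the generic points of the closed fiber of $X_{R'}$. The assertion follows by (D1) and faithfully flat descent. For the last statement, take $T=S$, $\L=\O_X$ and $e\in\omega_A$, and use \eqref{shift}.
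\end{proof}

\begin{proof}[Proof of the first assertion of Theorem $\ref{higher}$]
For $T$ smooth, the map $u$ sends $\L$ to the class of $\L_K$ in $\Dual{A}_K(T_K)=\Dual{A}(T)$. Put $\Psi(e,\L)=(\L,\nabla_e)$. This is a homomorphism, and the diagram commutes by \eqref{shift}. Since $\E(\Dual{A})\to\Dual{A}$ is a torsor under a vector group, it is surjective on points with values in affine schemes. Hence $P^{\natural}\to P$ is surjective. Its kernel consists of the pairs $(\O,d+\eta)$. Such a pair is trivial only if $\eta=d\log g$ for a unit $g$ on $X_T$. On the generic fiber $g$ comes from $T_K$, so this forces $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Now $X$ is a proper model of a curve.

\medskip\noindent
{\bf Step 1:} Let $\cP$ be the stack of line bundles of total degree zero on $X$. It is open and closed in the Picard stack, so it is algebraic and locally of finite presentation, with affine diagonal; this does not require cohomological flatness \cite[Tag 0D04]{Stacks}. It is smooth over $S$, because the obstructions to deforming a line bundle lie in a second coherent cohomology group of a curve.

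If $Y\to\cP$ is a smooth surjection from a scheme, the classifying map $Y_K\to\Dual{J}_K$ extends to $Y\to\Dual{J}$. Its two pullbacks to the smooth $S$-scheme $Y\times_{\cP}Y$ agree on the generic fiber, hence everywhere. We obtain a morphism $\cP\to\Dual{J}$, which is additive for the same reason. It factors through the sheaf $P$ of isomorphism classes, and this defines $u$.

\medskip\noindent
{\bf Step 2:} The stack $\cQ=\E(\Dual{J})\times_{\Dual{J}}\cP$ is also smooth over $S$. We attach a regular connection $\nabla_e$ on $\L$ to every object $(e,\L)$ of $\cQ$ over an arbitrary $S$-scheme $T$.

Choose a smooth surjection $Y\to\cQ$ from a scheme. Proposition \ref{smoothcase} equips the universal line bundle on $X_Y$ with a regular connection. Over the smooth $S$-scheme $Y\times_{\cQ}Y$, the tautological isomorphism between its two pullbacks is horizontal, since this is so on the generic fiber. Consequently, for any scheme with two maps to $Y$, every isomorphism between the two induced objects of $\cQ$ is horizontal. Given $T\to\cQ$, the connection pulled back to the smooth covering $T\times_{\cQ}Y$ of $T$ therefore descends to $T$. The resulting $\nabla_e$ is compatible with base change and with all isomorphisms in $\cQ$.

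The identities
\[
\nabla_{e+e'}=\nabla_e\otimes\nabla_{e'},\qquad \nabla_{e+\theta}=\nabla_e+j^*\theta,\qquad \nabla_0=d\ \text{ on }\O_{X_T}
\]
need only be checked on smooth coverings of $\cQ\times\cQ$, of $\cQ\times\omega_J$ and of $S$, respectively. These are flat over $S$, and the identities hold on their generic fibers. Sheafifying $(e,\L)\mapsto(\L,\nabla_e)$, we obtain a homomorphism $\Psi$ that makes \eqref{maindiag} commute.

\medskip\noindent
{\bf Step 3:} It remains to prove that the bottom row is exact. For affine $T$, every object of $\cP(T)$ lifts to $\cQ(T)$ and so carries a regular connection. Hence $P^{\natural}\to P$ is surjective. Its kernel is the quotient of $f_*\omega_{X/S}$ by the forms $d\log g$ with $g\in H^0(X_T,\O_{X_T}^{\times})$. Such a $g$ need not come from $T$. However, it is an automorphism of the object $(0,\O_{X_T})$ of $\cQ$. By Step 2 it is horizontal for $\nabla_0=d$, which means that $dg=0$.
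\end{proof}

\begin{remark}\label{direction}
The middle row of \eqref{maindiag} cannot be omitted. In \cite[Theorem 1.2]{Cais} a homomorphism from the top row of \eqref{caisdiag} to the bottom row is asserted to exist whether or not $X$ has rational singularities. In that setting $\Pic^0_{X/S}$ and $\Dual{J}^0$ are both smooth and separated. The right-hand component of such a homomorphism is therefore inverse to $u$ up to sign, and Raynaud's theorem forces $X$ to have rational singularities. This is why we have stated Theorem \ref{caisthm} as we have.
\end{remark}

\section{Recovering the canonical extension}\label{criteria}

In this section we determine when the outer vertical maps of \eqref{maindiag} lose no information. Until Theorem \ref{tame}, $X$ is a proper model of a curve and $\rho:X'\to X$ is a resolution of singularities.

We recall two facts about Brauer groups. The obstruction to representing a point of $\Pic_{X_K/K}(T)$ by a line bundle lies in $H^2(T,\Gm)$, depends additively on the point, and is killed by the degree of any zero-cycle on $X_K$. If $F$ is the fraction field of a strictly henselian discrete valuation ring, then $\Br(F)$ has no torsion of order invertible in the residue field, and $\Br(F)=0$ if the residue field is perfect (see \cite[\S8.1]{BLR}).

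Evaluating $u$ on the dual numbers gives an $R$-linear map
\[
\lambda:H^1(X,\O_X)\longrightarrow\Lie(\Dual{J})=\Lie(J).
\]
It is an isomorphism over $K$, so its kernel is the torsion of $H^1(X,\O_X)$. The next three lemmas do not involve connections, and their proofs use the methods of \cite{Ray} and \cite{LLR}.

\begin{lemma}\label{dual}
The inclusion $\omega_J\subseteq H^0(X,\omega_{X/S})$ is, up to sign, the $R$-linear dual of $\lambda$. Hence
\[
H^0(X,\omega_{X/S})/\omega_J\simeq\Ext^1_R(\coker\lambda,R).
\]
\end{lemma}

\begin{proof}
Grothendieck duality identifies $H^0(X,\omega_{X/S})$ with $\Hom_R(H^1(X,\O_X),R)$ \cite[Proposition 3.3]{Cais}. The first assertion may be checked over $K$. There it says that Serre duality agrees up to sign with the pairing between $\omega_{J_K}$ and $\Lie(J_K)$, which is \cite[Theorem B.4.1]{Conrad}. The second assertion follows because $\ker\lambda$ is torsion.
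\end{proof}

When $R$ is strictly henselian, by a \emph{chart} we mean a smooth morphism $Y\to\cP$ from a connected scheme with irreducible closed fiber, together with a section $y\in Y(R)$ mapping to the trivial line bundle. Charts exist because $\cP$ is algebraic. Let $a:Y\to J^0$ be the composite with $u$, and put $T_yY=(y^*\Omega^1_{Y/S})^{\vee}$. The tangent map of $a$ factors as
\[
T_yY\xrightarrow{\ \kappa\ }H^1(X,\O_X)\xrightarrow{\ \lambda\ }\Lie(J),
\]
and $\kappa$ is surjective because $Y\to\cP$ is smooth.

\begin{lemma}\label{surjbij}
If $\lambda$ is surjective, then it is bijective, $P$ is a smooth algebraic space, and $u$ is \'etale.
\end{lemma}

\begin{proof}
To prove injectivity we may assume that $R$ is strictly henselian and choose a chart. Then $a$ is smooth along $y$. Let $Z$ be a neighborhood of $y$ in $a^{-1}(0)$ that is smooth over $S$ and has connected closed fiber. This fiber has a rational point, so it is geometrically irreducible. Let $\M$ be the universal line bundle on $X_Z$. Its generic fiber is the pullback of a line bundle on $Z_K$. As $Z$ is regular, we may shrink $Z$ around $y$ so that this bundle is trivial. Then $\M\simeq\O(D)$ with $D$ vertical.

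The vertical prime divisors of the normal scheme $X_Z$ are the pullbacks of those of $X$. So $D$ is the pullback of a Weil divisor on $X$, which is Cartier by faithfully flat descent. Thus $\M$ is a constant family, and $\kappa$ vanishes on $T_yZ=\ker(\lambda\kappa)$. It follows that $\lambda$ is injective.

In particular $H^1(X,\O_X)$ is free, so $f$ is cohomologically flat. By \cite[\S8.3, Theorem 1 and \S8.4]{BLR}, $P$ is a smooth algebraic space with Lie algebra $H^1(X,\O_X)$. Since $\Lie(u)=\lambda$ is bijective, $u$ is \'etale.
\end{proof}

\begin{lemma}\label{unobs}
The map $\lambda$ is surjective if and only if $X$ has rational singularities and $X_K$ is unobstructed.
\end{lemma}

\begin{proof}
We have $\lambda=\lambda'\rho^*$, where $\lambda'$ is the corresponding map for $X'$, and the Leray spectral sequence gives
\begin{equation}\label{leray}
0\longrightarrow H^1(X,\O_X)\xrightarrow{\ \rho^*\ }H^1(X',\O_{X'})\longrightarrow H^0(X,R^1\rho_*\O_{X'})\longrightarrow0.
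\end{equation}
By Lemma \ref{surjbij} for $X'$, the map $\lambda$ is surjective if and only if $\lambda'$ and $\rho^*$ both are. We may therefore assume that $X$ is regular.

If $\lambda$ is surjective, then $\cP\to\Dual{J}$ is the composite of a $\Gm$-gerbe and an \'etale map. It is thus smooth, and it has a section over an \'etale neighborhood of the origin of $\Dual{J}_k$. So $X_K$ is unobstructed.

Conversely, let $Y\to\Dual{J}$ be as in the definition of ``unobstructed''. The line bundle on $X_K\times_KY_K$ extends to the regular scheme $X_Y$, so the \'etale map $Y\to\Dual{J}$ factors through $\cP$. Pass to $R^{\sh}$, choose a section of $Y$, and translate so that this section maps to the trivial bundle. The tangent map along the section is an isomorphism onto $\Lie(\Dual{J})$ and factors through $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{criterion}$]
By Lemmas \ref{dual} and \ref{unobs}, each of (b) and (c) is equivalent to the surjectivity of $\lambda$. A homomorphism as in (a) sends $H^0(X,\omega_{X/S})$ into $\E(\Dual{J})(R)\cap\omega_{J_K}=\omega_J$, so (a) implies (b).

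Assume (b). By Lemma \ref{surjbij}, $f$ is cohomologically flat, so $f_*\omega_{X/S}$ is the vector group attached to $H^0(X,\omega_{X/S})$ \cite[Corollary 3.4]{Cais}. Thus $\omega_J\to f_*\omega_{X/S}$ is an isomorphism, and by Theorem \ref{main} so is $\Psi$. This proves (a). The resulting map $P^{\natural}\to\E(\Dual{J})$ is a base change of $u$, so it is \'etale. Its kernel is closed, flat over $S$ and trivial over $K$, and hence equals $\overline{0}$.

An isomorphism \eqref{caisdiag} implies (b). It therefore remains to show, assuming (a)--(c), that $u^0:\Pic^0_{X/S}\to\Dual{J}^0$ is an isomorphism if and only if $m=1$. We may suppose that $R$ is strictly henselian. The map $u^0$ is \'etale, and it is surjective because its target has connected fibers. So it is an isomorphism exactly when its \'etale kernel has no nonzero $R$-point.

For the same reasons $\rho^*:\Pic^0_{X/S}\to\Pic^0_{X'/S}$ is \'etale and surjective, hence surjective on $R$-points. It is injective on $R$-points because $\rho_*\rho^*\L=\L$. Thus $\ker(u^0)(R)$ is the group of vertical divisors on $X'$ that have degree zero on every component of $X'_k$, modulo integral multiples of $X'_k$. These divisors are the rational multiples of $X'_k$ with integral coefficients \cite[Theorem 9.1.23]{Liu}. The group is therefore cyclic of order $m$.
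\end{proof}

\begin{proof}[Proof of Corollary $\ref{numerical}$]
We claim that the kernel and the cokernel of $\lambda'$ have the same length. For a regular model and perfect $k$, this is \cite[Theorem 3.1]{LLR}. Suppose instead that $\delta\in R^{\times}$. Let $F\supseteq K^{\sh}$ be the fraction field of the strict henselization of $\Dual{J}$ at the generic point of $\Dual{J}^0_k$. The obstruction attached to the tautological point of $\Dual{J}_K(F)$ is killed by $\delta$, so it vanishes. Spreading out shows that $X_K$ is unobstructed, and $\lambda'$ is bijective by Lemmas \ref{surjbij} and \ref{unobs}. This proves the claim. With \eqref{leray} it yields the equality of lengths of $R$-modules
\begin{equation}\label{length}
\len(\coker\lambda)=\len H^1(X,\O_X)_{\mathrm{tors}}+\len H^0(X,R^1\rho_*\O_{X'}),
\end{equation}
and (1) follows.

For the other assertions we may assume that $R$ is strictly henselian. Under either hypothesis the obstruction attached to a point of $\Dual{J}(K)$ vanishes. If $X$ is regular, line bundles extend from $X_K$ to $X$, so every point of $\Dual{J}(R)$ comes from a line bundle on $X$. In the situation of (2), the open subgroup $u(P)$ therefore meets every component of $\Dual{J}_k$. Hence $u$ and its base change $P^{\natural}\to\E(\Dual{J})$ are \'etale surjections, which proves (2).

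Let $p$ be the characteristic exponent of $k$, and write $X'_k=\sum m_i\Gamma_i$. The degree of a divisor on $X_K$ is the intersection number of its closure with $X'_k$, so $m\mid\delta$. Let $x\in\Gamma_i$ be a closed point at which $(X'_k)_{\mathrm{red}}$ is regular. A lift of a uniformizer of $\O_{\Gamma_i,x}$ defines a horizontal divisor of degree $m_i[k(x):k]$, and $[k(x):k]$ is a power of $p$. So $\delta/m$ is a power of $p$, and it is $1$ if $k$ is perfect. Under either hypothesis we thus have $\delta=m$. As $\delta=1$ implies that $X_K$ is unobstructed, (3) follows from Theorem \ref{criterion}.

Finally, suppose that the geometric multiplicities in $X_k$ have greatest common divisor $1$. The same is then true of $X'_k$, since $\rho$ is an isomorphism over the generic points of $X_k$. Hence $m=1$, and some $\Gamma_i$ is geometrically reduced with $m_i$ prime to $p$. On this component we may take $k(x)=k$. So $\delta$ is prime to $p$, whence $\delta=m=1$ and (3) applies.
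\end{proof}

\begin{example}\label{cubic}
Let $R$ be the localization of the polynomial ring $\mathbf{Z}[\sqrt3][a,b]$ at the prime generated by $\pi=\sqrt3$, so that $k=\mathbf{F}_3(a,b)$. The plane cubic $X:ax^3+by^3+z^3=0$ is cohomologically flat. It is regular, because locally one can solve for $a$ or for $b$. Put $D=ab$. By \cite{ARVT}, the Jacobian is
\[
y^2+9Dy=x^3-27D^2,
\]
and the standard invariant differential of this equation corresponds to a generator of $H^0(X,\omega_{X/S})$. Replacing $(x,y)$ by $(\pi^2x,\pi^3y)$ gives the integral equation $y^2+\pi Dy=x^3-D^2$. Its discriminant has valuation $6$, so it is minimal. Hence $\omega_J=\pi H^0(X,\omega_{X/S})$, and conditions (a)--(c) fail.
\end{example}

We now show how to recover the points of $\E(\Dual{J})$ from an arbitrary regular model when $k$ is perfect. Suppose that $R$ is strictly henselian, that $k$ is algebraically closed and that $X$ is regular. Fix a chart $(Y,y)$, and let $Z\subseteq Y$ be the schematic closure of the fiber over $0$ of the classifying map $a_K:Y_K\to J_K$. Let $(\L,\nabla)$ be a line bundle of total degree zero with regular connection on $X$. Its generic fiber corresponds to a rigidified extension $(G_K,\vartheta)$ of $J_K$. As $Y$ is regular, we may shrink it around $y$ and lift $a_K$ to a map $g:Y_K\to G_K$ with $g(y)=0$. The restriction of $g$ to $Z_K$ is a unit $\chi$. Put
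\begin{equation}\label{mu}
\mu(\L,\nabla)=(g^*\vartheta)(y)-(d\log\chi)(y)\ \in\ y^*\Omega^1_{Z/S}.
\end{equation}
The N\'eron model does not occur in this formula.

\begin{proposition}\label{wild}
The unit $\chi$ extends to a unit on $Z$, and $(g^*\vartheta)(y)$ lies in $y^*\Omega^1_{Y/S}$, so that \eqref{mu} makes sense. It defines a homomorphism $\mu$, independent of $g$, whose image has the same length as $H^1(X,\O_X)_{\mathrm{tors}}$. Passage to the generic fiber induces an isomorphism
\[
\ker(\mu)\big/\{(\O_X(D),d):D\text{ vertical}\}\ \simeq\ \E(\Dual{J})(R).
\]
\end{proposition}

\begin{proof}
We saw above that every point of $J(R)$ comes from a line bundle on $X$, so $P(k)\to J(k)$ is surjective. As $P(k)/\Pic^0_{X/S}(k)$ is finitely generated, the cokernel of $\Pic^0_{X_k/k}\to J^0_k$ is a smooth connected group whose group of $k$-points is finitely generated. It is therefore trivial, and $\Pic^0_{X_k/k}\to J^0_k$ is flat. The maps $Y_k\to\Pic^0_{X_k/k}$ and $a_K$ are smooth. By the fibral criterion $a$ is flat, so $Z=a^{-1}(0)$. We obtain an exact sequence
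\begin{equation}\label{conormal}
\omega_J\xrightarrow{\ a^*\ }y^*\Omega^1_{Y/S}\longrightarrow y^*\Omega^1_{Z/S}\longrightarrow0,
\end{equation}
whose first map is injective over $K$.

Choose $e=(G,\vartheta_0)\in\E(\Dual{J})(R)$ lying over $\L_K$. By Theorem \ref{main}, $\nabla=\nabla_e+\theta$ with $\theta\in H^0(X,\omega_{X/S})$, and then $\vartheta=\vartheta_0+\theta$. The divisor of the trivialization $g$ of $a^*G$ is a multiple of $Y_k$, and it is zero because $g(y)=0$. So $g$ extends to $Y\to G$. Hence $\chi$ is a unit on $Z$, and $g^*\vartheta_0$ is an integral form whose restriction to $Z$ is $d\log\chi$. By Lemma \ref{dual}, $\theta$ takes integral values on the image of $\lambda$, so $(a^*\theta)(y)$ is integral as well.

Thus $\mu(\L,\nabla)$ is defined and equals the class of $(a^*\theta)(y)$. By \eqref{conormal}, $\mu$ is identified with the surjective homomorphism
\[
(\L,\nabla)\longmapsto\nabla-\nabla_e\in H^0(X,\omega_{X/S})/\omega_J.
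\]
The length of the target is given by Lemma \ref{dual} and \eqref{length}. The kernel consists of the pairs $(\L,\nabla_e)$. It maps onto $\E(\Dual{J})(R)$, and $e=0$ occurs precisely for the pairs $(\O_X(D),d)$ with $D$ vertical.
\end{proof}

We close the section by returning to varieties of arbitrary dimension, with $P$ and $P^{\natural}$ the sheaves on smooth $S$-schemes of Theorem \ref{higher}.

\begin{theorem}\label{tame}
Let $X$ be a proper regular model of $X_K$, and let $F$ be the function field of $A_K$. Assume that $j^*:\omega_{A_K}\to H^0(X_K,\Omega^1_{X_K/K})$ is bijective, and that for some integer $N$ invertible in $R$:
\begin{enumerate}
\item $X_K$ has a zero-cycle of degree $N$;
\item $N$ times the generic point of $A_K$ is the image in $A_K(F)$ of a zero-cycle of degree zero on $X_F$ supported at points separable over $F$.
\end{enumerate}
Then $\Psi$ is an isomorphism, and $P^{\natural}\to\E(\Dual{A})$ is surjective, with kernel the sheaf of pairs $(\O(D),d)$ with $D$ vertical.
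\end{theorem}

If $K$ has characteristic zero, then $j^*$ is bijective and some $N\geq1$ satisfies (1) and (2). Indeed, the generic point is the image of a zero-cycle over a finite extension of $F$, and we may take the norm of this cycle. Theorem \ref{tame} therefore contains the second assertion of Theorem \ref{higher}. In any characteristic, it applies to a torsor under an abelian variety that has a point over a separable extension of degree invertible in $R$.

\begin{proof}
Let $\theta\in\omega_{A_K}$ be such that $j^*\theta\in H^0(X,\omega^1_{X/S})$. Write the cycle in (2) as $\sum n_i[z_i]$. Spread it out to finite \'etale maps $q_i:Z_i\to Y_K$ and morphisms $z_i:Z_i\to X_K$, where $Y\subseteq A^0$ is an open set meeting the closed fiber. By the additivity of invariant differentials,
\[
N\theta=\sum n_i\Tr_{q_i}(z_i^*j^*\theta)\quad\text{on }Y_K.
\]
Proposition \ref{converse} shows that $N\theta$ extends over $Y$, so $\theta\in\omega_A$. Together with Proposition \ref{smoothcase}, this gives $\omega_A\simeq H^0(X,\omega^1_{X/S})$. By flat base change and the first assertion of Theorem \ref{higher}, $\Psi$ is an isomorphism.

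It remains to study $u:P\to\Dual{A}$. For smooth $T$ the scheme $X_T$ is regular. Hence $b\in\Dual{A}(T)$ comes from a line bundle on $X_T$ as soon as its obstruction in $H^2(T_K,\Gm)$ vanishes. By (1) this obstruction is killed by $N$. Multiplication by $N$ is an \'etale surjection on $\Dual{A}^0$. So, \'etale locally on $T$, we can write $b=b_0+Nb'$, where $b_0$ is a point of $\Dual{A}$ over an \'etale extension of $R$. The obstruction of $Nb'$ is zero, and that of $b_0$ dies after a further \'etale extension because $\Br(K^{\sh})[N]=0$. Thus $u$ is surjective. If $u(\L)=0$, then $\L_K$ is pulled back from $T_K$. Since $T$ is regular, $\L$ is then of the form $\O(D)$ with $D$ vertical, locally on $T$.
\end{proof}

\section{Comparison of integral structures}\label{integral}

We finish by passing to Lie algebras in Theorem \ref{main}. Let $X$ be a proper model of a curve, and put
\[
H^1(X/R)=\mathbf{H}^1\bigl(X,\ \O_X\xrightarrow{\,d\,}\omega_{X/S}\bigr),
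\]
as in \cite{CaisInt}. Let $\Lambda_X$ be the image of this module in $H^1_{\mathrm{dR}}(X_K/K)$. The generic identification makes $\Lambda_J=\Lie\E(\Dual{J})$ a second lattice in the same vector space \cite[I, \S4]{MM}, \cite[\S5]{Cais}.

\begin{corollary}\label{lattices}
For every proper model $X$, the sequence
\[
0\longrightarrow H^0(X,\omega_{X/S})\longrightarrow H^1(X/R)\longrightarrow H^1(X,\O_X)\longrightarrow0
\]
is exact, and there are canonical isomorphisms
\[
\Lambda_J/(\Lambda_J\cap\Lambda_X)\simeq\coker\lambda,\qquad
\Lambda_X/(\Lambda_J\cap\Lambda_X)\simeq\Ext^1_R(\coker\lambda,R).
\]
The lattices coincide if conditions {\rm(a)--(c)} of Theorem $\ref{criterion}$ hold, and otherwise neither contains the other. If $k$ is perfect or $\delta\in R^{\times}$, the common length of the two quotients is given by \eqref{length}.
\end{corollary}

\begin{proof}
The sequence is left exact because $H^0(X,\O_X)=R$. To a \v{C}ech hypercocycle $(h_{ij},\eta_i)$ attach the transition functions $1+\epsilon h_{ij}$ and the connection forms $\epsilon\eta_i$. This identifies $H^1(X/R)$ with the group of line bundles with regular connection over $R[\epsilon]/(\epsilon^2)$ that are trivial modulo $\epsilon$. The construction of $\Psi$ therefore gives a map
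\[
\Lambda_J\times_{\Lie(\Dual{J})}H^1(X,\O_X)\longrightarrow H^1(X/R).
\]
It is $R$-linear, by functoriality in the substitutions $\epsilon\mapsto r\epsilon$, and it commutes with the projections to $H^1(X,\O_X)$. Since $\Lambda_J\to\Lie(\Dual{J})$ is surjective, so is $H^1(X/R)\to H^1(X,\O_X)$.

It also follows that $\Lambda_X=\Lambda'+H^0(X,\omega_{X/S})$, where $\Lambda'\subseteq\Lambda_J$ is the preimage of the image of $\lambda$. As
\[
\Lambda_J\cap H^0(X_K,\Omega^1_{X_K/K})=\omega_J\subseteq\Lambda',
\]
we get $\Lambda_J\cap\Lambda_X=\Lambda'$. Hence $\Lambda_J/\Lambda'\simeq\coker\lambda$ and $\Lambda_X/\Lambda'\simeq H^0(X,\omega_{X/S})/\omega_J$. The remaining assertions follow from Lemmas \ref{dual} and \ref{unobs}.
\end{proof}

\end{document}
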